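\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]

\title{Disjoint Paths with Total Detour $C$ in Time $2^{O(C)}\,n^{O(k\sqrt{\log k})}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The disjoint shortest paths problem asks for $k$ vertex-disjoint paths joining $k$ given pairs of terminals, each of them a shortest path. Lochet [SODA 2021] solved it in time $n^{O(k^{5^k})}$ in undirected graphs. He also allowed the paths to be slightly longer than shortest, at the price of an exponent that grows with the detour. The best published bound for the problem without detours is now $n^{O(k\log k)}$.

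In this paper we remove the detour from the exponent of $n$, and we lower that exponent. If the paths may exceed the distances by $C$ in total, the problem can be solved in time $2^{O(C)}n^{O(k\sqrt{\log k})}$, also in weighted digraphs. For fixed $k$ it is thus fixed-parameter tractable in $C$, and polynomial for logarithmic detours. In Lochet's general setting of $l$ requests in $k$ colours, the exponent drops from $O(l^{5^k})$ to $O(l\sqrt{\log k})$. We also show that an exponent $o(k\sqrt{\log k})$, even for $C=0$ in unweighted undirected graphs, would beat the best known algorithm for binary constraint satisfaction.
\end{abstract}

\section{Introduction}

An instance of the \textit{Disjoint Shortest Paths Problem} is a graph on $n$ vertices with terminal pairs $(s_1,t_1),\dots,(s_k,t_k)$. The task is to join every pair by a shortest path so that no two paths meet. Without the condition on lengths, the problem is polynomial for fixed $k$ in undirected graphs \cite{RS} and in acyclic digraphs, but NP-hard for $k=2$ in general digraphs \cite{FHW}.

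Eilam-Tzoreff \cite{ET} introduced the problem and solved the undirected case $k=2$. B\'erczi and Kobayashi \cite{BK} solved the directed case $k=2$. The first algorithm for every fixed $k$ is due to Lochet \cite{Lochet}. It runs in time $n^{O(k^{5^k})}$ in undirected graphs, and Bentert, Nichterlein, Renken and Zschoche \cite{BNRZ} improved this to $n^{O(k\cdot k!)}$. The directed case was settled recently by Cao, Qi and Wang \cite{CQW}, by Amiri \cite{Amiri}, and by Lochet, Ramanujan and Saurabh \cite{LRS}. The last two papers obtain time $n^{O(k^2)}$, and \cite{LRS} sketches an improvement to $n^{O(k\log k)}$.

Call \textit{detour} of an $(s,t)$-path the difference between its length and the distance $d(s,t)$. Lochet extended his theorem to paths of bounded detour by guessing the edges on which length is lost; see also \cite{BBLY} for two arc-disjoint paths. For a total detour $C$, this argument and \cite{LRS} give time $n^{O((k+C)\log(k+C))}$, which is polynomial only for constant $C$. For a single path, on the other hand, Bez\'akov\'a, Curticapean, Dell and Fomin \cite{BCDF} find a path of detour exactly $C$ in time $2^{O(C)}n^{O(1)}$. We obtain the same dependence on $C$ for any number of paths, together with a smaller exponent.

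\begin{theorem}\label{thm:detour}
Let $G$ be a graph or digraph on $n$ vertices with positive integer lengths, let $(s_1,t_1),\dots,(s_k,t_k)$ be pairs of vertices, and let $C_1,\dots,C_k$ be non-negative integers with sum $C$. In time
\[ 2^{O(C)}\, n^{O(k\sqrt{\log 2k})} \]
one can decide whether there are vertex-disjoint paths $P_1,\dots,P_k$ such that $P_i$ goes from $s_i$ to $t_i$ and has length exactly $d(s_i,t_i)+C_i$. The same holds with ``at most'' in place of ``exactly''.
\end{theorem}

\begin{corollary}
The Disjoint Shortest Paths Problem can be solved in time $n^{O(k\sqrt{\log 2k})}$. The same bound holds if every path may have a detour of $O(\log n)$.
\end{corollary}

The square root relies on a constraint satisfaction algorithm from recent preprints refuting the Exponential Time Hypothesis \cite{OpenAI,Claude,Ring}, stated below as Theorem \ref{thm:csp}. If it is replaced by exhaustive search, all our upper bounds hold with $\log 2k$ in place of $\sqrt{\log 2k}$.

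The bound one would most like for $C=0$ is $n^{O(k)}$, as in acyclic digraphs. We do not reach it, but we show that any further gain requires progress on a more basic problem. By Theorem \ref{thm:hard}, a system of $m$ binary constraints over a domain of size $d$ can be encoded with only $O(m/\log m)$ shortest paths. An exponent $o(k\sqrt{\log k})$ would therefore solve such systems in time $f(m)\,d^{o(m/\sqrt{\log m})}$, whereas the best bound we know of is $d^{O(m/\sqrt{\log m})}$.

The factor $2^{O(C)}$ meets a similar obstacle. Add to a digraph two vertices $s,t$ and all arcs $sv$ and $vt$. An $(s,t)$-path of detour exactly $C$ is then the same thing as a path on $C+1$ vertices in the original digraph. So a better dependence on $C$ in the exact version would carry over to the directed longest path problem.

\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$, and logarithms are in base $2$. Throughout, $G$ is a simple digraph with vertex set $V$ of size $n$, and $w$ gives each arc a positive integer length. An undirected edge is treated as two opposite arcs. Arithmetic on lengths has unit cost; it is needed only in a polynomial-time preprocessing step. An arc \textit{crosses} a set $X\subseteq V$ if exactly one of its ends is in $X$.

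A \textit{potential} is a function $p:V\to\mathbb Z$ with $p(v)-p(u)\le w(uv)$ for every arc $uv$. Extending a definition of \cite{Lochet}, we call $G$ a \textit{$k$-shortest digraph} if it is given with $k$ potentials $p_1,\dots,p_k$. Their indices are the \textit{colours}. The \textit{excess} of an arc $uv$ in colour $a$ is
\[ e_a(uv)=w(uv)-p_a(v)+p_a(u)\ge 0 . \]
The excess of a path is the sum of the excesses of its arcs. For a path from $s$ to $t$, it equals the length minus $p_a(t)-p_a(s)$.

A \textit{request} consists of terminals $s_i,t_i$, a colour $c(i)$ and an integer $C_i\ge0$. Given $l$ requests, a \textit{solution} is a family of vertex-disjoint paths $P_1,\dots,P_l$ in which $P_i$ goes from $s_i$ to $t_i$ and has excess exactly $C_i$ in colour $c(i)$. We put $C=\sum_i C_i$. We assume that the $2l$ terminals are distinct and discard unused colours, so $k\le l\le n/2$.

In \cite{Lochet} the paths may share their ends. This variant reduces to ours by replacing each terminal with one copy for every request that uses it. A copy keeps the potentials of the original, and only its outgoing arcs (for a source) or its incoming arcs (for a sink). At most $2l$ vertices are added.

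\begin{lemma}\label{lem:potential}
If $t$ is reachable from $s$, then $p(v)=\min\{d(s,v),d(s,t)\}$ is a potential, and the excess of an $(s,t)$-path for $p$ is its detour.
\end{lemma}

\begin{proof}
The inequality $d(s,v)\le d(s,u)+w(uv)$ remains true when both distances are capped at $d(s,t)$. Moreover $p(t)-p(s)=d(s,t)$.
\end{proof}

An \textit{$(L,B)$-system}, for $L\ge B\ge1$, is a set of constraints on Boolean variables, each given by its truth table, such that every constraint reads at most $B$ variables and these numbers sum to at most $L$. We call $\gamma\in[0,1)$ \textit{attainable} if the satisfiability of $(L,B)$-systems can be decided in time
\[ 2^{O(L/\log^{\gamma}(2+L/B))}. \]
Exhaustive search shows that $0$ is attainable. The next statement is the case of $0/1$-valued constraints of the counting algorithm in \cite[Corollary 42(a)]{Ring}. The first subexponential algorithms of this kind are in \cite{OpenAI,Claude}.

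\begin{theorem}[\cite{Ring}]\label{thm:csp}
The value $\gamma=1/2$ is attainable.
\end{theorem}

Our main result is the following.

\begin{theorem}\label{thm:main}
Fix an attainable $\gamma$. Given a $k$-shortest digraph and $l$ requests, one can decide whether there is a solution in time $2^{O(C)}\,n^{O(l\log^{1-\gamma}2k)}$. In particular, one can do so in time $2^{O(C)}\,n^{O(l\sqrt{\log 2k})}$.
\end{theorem}

Theorem \ref{thm:detour} follows by taking $l=k$ and the potentials of Lemma \ref{lem:potential}. For its ``at most'' version, we try all $\prod_i(C_i+1)\le 2^C$ vectors of detours.

In the $k$-shortest graphs of \cite{Lochet}, the index of a level is a potential, and the paths of a colour are those of excess zero. Thus Theorem \ref{thm:main} improves the bound $n^{O(l^{5^k})}$ of \cite[Theorem 4]{Lochet}. For any fixed number of colours the exponent is now linear in $l$, as it is for one colour by \cite{FHW}.

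Before proving Theorem \ref{thm:main}, we give a reduction in the opposite direction. A \textit{binary CSP} has variables with domain $[d]$ and constraints that each forbid some pairs of values of two variables. Representing values by crossing tracks is standard, see \cite{BNRZ}. The new point is that one shortest path can serve logarithmically many variables.

\begin{theorem}\label{thm:hard}
A binary CSP with $m\ge 2$ constraints can be transformed in polynomial time into an equivalent instance of the Disjoint Shortest Paths Problem with $k=O(m/\log m)$ pairs, in an unweighted undirected graph on $O(md^2)$ vertices. Hence, for $\gamma\in[0,1]$, time $n^{O(k\log^{1-\gamma}2k)}$ for the latter problem implies time $(md)^{O(m/\log^{\gamma}m)}$ for the former.
\end{theorem}

\begin{proof}
Replace each variable by a path of copies, one per occurrence, joined by equality constraints. Then use further copies and equalities to turn every constraint into a path of ten constraints. The new constraint graph $H$ has $\nu=\Theta(m)$ vertices, maximum degree at most $3$, and no cycle of length less than $10$. After adding isolated variables if needed, $g=\lfloor\frac1{20}\log_5\nu\rfloor$ is positive.

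We arrange the variables in \textit{chains}, joining consecutive members by new edges called \textit{links}. While more than $\sqrt\nu$ variables are unused, we proceed as follows. If there is no current chain, or it has $g$ members, we start a new chain with any unused variable. Otherwise we append an unused variable whose distance from the last member, in $H$ together with the links added so far, is at least $10g$. Such a variable exists, because degrees are at most $5$ and so fewer than $5^{10g}\le\sqrt\nu$ vertices are closer. At the end, each unused variable forms its own chain.

This gives $k\le \nu/g+1+\sqrt\nu=O(m/\log m)$ chains. Let $H^+$ be $H$ with the links. A cycle of $H^+$ that contains a link has length more than $10g$, as one sees by considering its most recently added link. In particular, $H^+$ has no cycle of length less than $10$.

For each variable $x$, create vertices $a_x,b_x$ and internally disjoint $(a_x,b_x)$-paths $T_{x,1},\dots,T_{x,d}$ of length $8d$, called its \textit{tracks}. Their vertices have \textit{positions} $0,\dots,8d$. For a link from $x$ to the next member $x'$ of its chain, add the edge $b_xa_{x'}$. Suppose a constraint is the $i$-th one of $x$ and the $j$-th one of $y$, where $i,j\in[3]$. For each pair $(\alpha,\beta)$ that it forbids, identify position $2id+\beta$ of $T_{x,\alpha}$ with position $2jd+\alpha$ of $T_{y,\beta}$. No vertex takes part in two identifications. A chain $x_1,\dots,x_r$ gets the terminal pair $(a_{x_1},b_{x_r})$.

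\begin{claim}
The shortest $(a_{x_1},b_{x_r})$-paths are exactly those formed by one track of each $x_i$ and the edges $b_{x_i}a_{x_{i+1}}$.
\end{claim}

\begin{proof}
A path starting at some $a_x$ projects to a walk in $H^+$. The walk takes a step when the path uses the edge of a link, or passes from a track of one variable to a track of another at an identified vertex. Between steps along two different edges of $H^+$, the path runs on the tracks of one variable and changes its position by at least $d$. So a path of length $\ell$ projects onto at most $1+\ell/d$ distinct edges.

Let $P$ be a shortest $(a_{x_1},b_{x_r})$-path. Its length is less than $9dg$, so its projection and the chain together have at most $10g$ edges. In the graph formed by these edges, every link is a bridge. Hence $P$ uses all the edges $b_{x_i}a_{x_{i+1}}$, once each and therefore in order. It remains to show that an $(a_x,b_x)$-path $P'$ of length at most $8d$ is a track of $x$.

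The projection of $P'$ has at most $9$ edges, so it is a tree. Consider a maximal non-trivial subpath $P''$ of $P'$ with no track edge of $x$. Its projection leaves $x$ and returns by the same edge. This edge is not a link, since $P'$ repeats no edge. So it is a constraint between $x$ and some $y$, and the positions of the ends of $P''$ on the tracks of $x$ differ by less than $d$. If $P''$ has fewer than $d$ edges, it stays on one track $T_{y,\beta}$, and these two positions are equal. In both cases, $P''$ is strictly longer than the position it gains.

A track edge of $x$ gains at most one position, and $P'$ gains $8d$ positions with at most $8d$ edges. So there is no such $P''$, every edge goes forward, and $P'$ is a track.
\end{proof}

Choosing a shortest path for each pair therefore means choosing a value for each variable. Two variables of a constraint lie in different chains, as otherwise a cycle of length at most $g$ would contain a link. Hence the paths are disjoint exactly when no forbidden pair is chosen.
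\end{proof}

We now outline the proof of Theorem \ref{thm:main}. As in \cite{BNRZ}, the potentials place the vertices in $\mathbb R^k$. As in \cite{Amiri,LRS}, a dynamic program runs over boxes and records the solution arcs that cross them. From \cite[Section 4]{LRS} we also take the decomposition of a box by nested cubes around a median point, with each layer cut by half-spaces in a random order.

We add two ingredients. First, detours are harmless at scales above $C/l$, and a cube of that size contains only $O(C+l)$ vertices of the solution. We stop there and use colour coding, much as \cite{BCDF} does on a few consecutive levels for one path. Second, cutting a layer severs $O(l\log 2k)$ solution arcs, too many to guess. Section \ref{sec:balanced} shows how to spread most of them over many small boxes, so that they can be found by solving $(L,B)$-systems with $L/B$ large.

\section{Cubes and carvings}

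A \textit{half-space} is a set $\{v\in V: p_a(v)>x\}$ or $\{v\in V:p_a(v)<x\}$, with $a\in[k]$ and $x\in\mathbb R$. A \textit{box} is an intersection of half-spaces. Since $V$ is finite, the complement of a half-space is a half-space. There are at most $2k(n+1)$ half-spaces and $(n+1)^{2k}$ boxes. A sequence of half-spaces $H_1,\dots,H_r$ \textit{carves} a box $X$ into the \textit{parts}
\[ X_j=(X\cap H_j)\setminus(H_1\cup\dots\cup H_{j-1})\quad (j\in[r]),\qquad X_0=X\setminus(H_1\cup\dots\cup H_r). \]
All parts are boxes, and $X_0$ is called the \textit{remainder}.

In this section and the next we fix a solution $P_1,\dots,P_l$, a centre $z\in\mathbb Z^k$ and a real number
\[ R\ \ge\ \lambda:=\max\{1,C/l\}. \]
Let $\varphi(v)=(p_a(v)-z_a)_{a\in[k]}$. A \textit{direction} is one of the $2k$ functions $x\mapsto x_a$ and $x\mapsto -x_a$ on $\mathbb R^k$. For a direction $f$ and $r>0$, define the half-space $H_f(r)$ and the \textit{cube} $Q(r)$ by
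\[ H_f(r)=\{v: f(\varphi(v))>r\},\qquad Q(r)=\{v:\|\varphi(v)\|_\infty\le r\}. \]

Let $E$ be the set of solution arcs with an end in $Q(4R)$. If $P_i$ meets $Q(4R)$, let $P_i'$ be its subpath from its first to its last vertex in this cube. All but at most $2l$ arcs of $E$ lie on these subpaths.

Following \cite{LRS}, we replace each arc $uv$ of a subpath $P_i'$ by two \textit{moves}. The first goes from $\varphi(u)$ to the coordinatewise minimum of $\varphi(u)$ and $\varphi(v)$, and the second goes from there to $\varphi(v)$. No coordinate increases in the first move. In the second, every coordinate increases by an amount between $0$ and $w(uv)$.

\begin{lemma}\label{lem:variation}
Let $g:\mathbb R^k\to\mathbb R$ be non-decreasing in each coordinate, and suppose that $g(x+(t,\dots,t))=g(x)+t$ for all $x$ and $t$. Then the sum of $|g(x')-g(x)|$ over all moves $(x,x')$ is at most $26Rl$.
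\end{lemma}

\begin{proof}
The hypotheses imply $|g(x')-g(x)|\le\|x'-x\|_\infty$. The potential $p_{c(i)}$ differs by at most $8R$ between the ends of $P_i'$, so $P_i'$ has length at most $8R+C_i$. These lengths sum to at most $8Rl+C\le 9Rl$.

Along $P_i'$, the function $g$ increases only on second moves, by at most the length of $P_i'$ in total. Its values at the two ends differ by at most $8R$, so its total decrease exceeds its total increase by at most $8R$. The sum is therefore at most $2\cdot 9Rl+8Rl$.
\end{proof}

The next lemma uses a random radius and a random order, as in \cite{CKR}. Its proof follows the sketch in \cite[Section 4]{LRS}, which treats the set of all directions with $\delta=1$ and $C=0$.

\begin{lemma}\label{lem:random}
Let $F$ be a non-empty set of directions and $I\subseteq[R,2R]$ an interval of length $\delta R>0$. There are $r\in I$ and an order on $F$ with the following properties.
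\begin{itemize}
\item At most $160\,l/\delta$ arcs of $E$ cross $\bigcup_{f\in F}H_f(r)$.
\item If the half-spaces $H_f(r)$, $f\in F$, carve $V$ in this order, then at most $160\,l\log(2|F|)/\delta$ arcs of $E$ join different parts.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $r$ and the order uniformly and independently. Let $F^+$ and $F^-$ be the sets of directions in $F$ of the form $x_a$ and $-x_a$. For $x\in\mathbb R^k$, let $A^{\pm}(x)=\{f\in F^{\pm}:f(x)>r\}$. The part containing $v$ is determined by the first elements of $A^+(\varphi(v))$ and $A^-(\varphi(v))$, where the first element of the empty set is a special symbol. So if an arc of some $P_i'$ joins different parts, one of these first elements changes on one of its two moves.

For $b\le|F^+|$, let $g_b(x)$ be the $b$-th largest of the values $f(x)$ with $f\in F^+$. Then $|A^+(x)|\ge b$ if and only if $g_b(x)>r$, and Lemma \ref{lem:variation} applies to $g_b$.

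Fix $r$ and a move $(x,x')$. The sets $A^+(x)$ and $A^+(x')$ are nested. If their sizes are $i<j$, then their first elements differ with probability $(j-i)/j\le\sum_{i<b\le j}1/b$. The indices $b$ in this sum are those for which exactly one of $g_b(x)$ and $g_b(x')$ exceeds $r$. For each $b$, this event has probability at most $|g_b(x')-g_b(x)|/(\delta R)$ over the choice of $r$. The expected number of moves that change the first element of $A^+$ is therefore at most
\[ \sum_{b\le |F^+|}\frac1b\cdot\frac{26Rl}{\delta R}\ \le\ \frac{26\,l\log(2|F|)}{\delta}. \]
Using only $b=1$, the expected number of moves that change whether $A^+$ is empty is at most $26\,l/\delta$. The same bounds hold for $A^-$, by applying Lemma \ref{lem:variation} to the negatives of the corresponding functions.

Thus, on the subpaths $P_i'$, the two counts in the statement have expectations at most $52\,l/\delta$ and $52\,l\log(2|F|)/\delta$. By Markov's inequality, some choice makes both at most three times these bounds. The other arcs of $E$ add at most $2l$.
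\end{proof}

\section{Balanced carvings}\label{sec:balanced}

Lemma \ref{lem:random} bounds the number of severed arcs, but a single part could be incident with all of them. We now describe the shape that we need instead. Fix $\gamma\in[0,1)$ and put
\[ \rho=2^{-(1-\gamma)/2},\qquad M=\left\lceil\frac{4800}{(1-\rho)^2}\; l\log^{1-\gamma}2k\right\rceil . \]

Consider a carving by $2k$ half-spaces. A \textit{plan} partitions the indices $0,\dots,2k$ of the parts into \textit{groups}, and divides each group into $h$ possibly empty \textit{bags}. The positive integer $h$ may depend on the group and satisfies $h^2\le 2k$. We identify a group or a bag with the union of its parts. A set of arcs, each joining two different parts, \textit{obeys} the plan if the following hold.
\begin{itemize}
\item At most $M$ of the arcs join different groups.
\item In a group with $h$ bags, each bag is incident with at most $M\log^\gamma(2h)/h$ of the arcs that have both ends in this group.
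\end{itemize}
This property passes to subsets. Since $1\le\log 2h\le h$ for positive integers $h$, it implies that each part is incident with at most $2M$ of the arcs.

To obtain such a carving, we apply Lemma \ref{lem:random} and collect the directions whose parts meet too many severed arcs. We move these directions to the front of the order with a smaller radius, so that their new half-spaces cover the bad parts. Then we repeat the argument on these directions alone. Each round takes a square root of their number, a scale that recalls Seymour's region growing \cite{Seymour}, and the costs form a geometric series.

\begin{lemma}\label{lem:balanced}
There are a sequence of $2k$ half-spaces, carving $V$ with remainder $Z$, and a plan with the following properties.
\begin{enumerate}
\item The sequence consists of one half-space $H_f(r_f)$ for each direction $f$, with $r_f\in[R,2R]$. In particular, $Q(R)\subseteq Z\subseteq Q(2R)$.
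\item The arcs of $E$ that join different parts obey the plan.
\item At most $M$ solution arcs cross $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\ge0$, define
\[ K_j=(2k)^{2^{-j}},\quad h_j=\max\Big\{1,\Big\lfloor\tfrac12\sqrt{K_j}\Big\rfloor\Big\},\quad \delta_j=(1-\rho)\rho^j,\quad L_j=\frac{160\,l\log 2K_j}{\delta_j}. \]
Let $I_j=[R+\rho^{j+1}R,\,R+\rho^jR]$, an interval of length $\delta_jR$.

Let $F_0$ be the set of all directions. In round $j$ we have a non-empty set $F_j$ with $|F_j|\le K_j$. We apply Lemma \ref{lem:random} to $F_j$ and $I_j$, obtaining a radius $r_j$ and a carving of $V$. Put $U_j=\bigcup_{f\in F_j}H_f(r_j)$. The \textit{degree} of $f\in F_j$ in this round is the number of arcs of $E$ that cross its part. Each degree is at most $L_j$, and the degrees sum to at most $2L_j$. Let $F_{j+1}$ be the set of directions in $F_j$ of degree greater than $L_j/h_j$. We stop if it is empty.

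If $F_{j+1}$ is not empty, then $h_j\ge2$. In that case $K_j\ge16$ and $|F_{j+1}|\le 2h_j\le K_{j+1}$. So the process is well defined and ends, and $K_j\ge2$ in every round that takes place. From now on, $j$ ranges over these rounds.

\begin{claim}\label{claim:sum}
We have $\sum_j 160\,l/\delta_j\le M$, and $3L_j\le M\log^\gamma 2h_j$ for every $j$.
\end{claim}

\begin{proof}
Put $M_j=160\,l\log^{1-\gamma}(2K_j)/\delta_j$. Since $K_j\ge2$, we have $\log 2K_j\le 2\log K_j=2^{1-j}\log 2k$. Hence $\log^{1-\gamma}2K_j\le 2\rho^{2j}\log^{1-\gamma}2k$, and
\[ \sum_j M_j\ \le\ \frac{320\,l\log^{1-\gamma}2k}{1-\rho}\sum_{j\ge0}\rho^j\ \le\ \frac M{15}. \]
This gives the first inequality. Next, $2h_j\ge\max\{2,\sqrt{K_j}/2\}$, so $2K_j\le 8(2h_j)^2\le(2h_j)^5$. It follows that $3L_j=3M_j\log^\gamma 2K_j\le 15M_j\log^\gamma 2h_j\le M\log^\gamma 2h_j$.
\end{proof}

Concatenate the sequences of half-spaces of all rounds, beginning with the last round and ending with round $0$. If $f\in F_{j+1}$, then $H_f(r_j)$ is contained in the earlier term $H_f(r_{j+1})$, because $r_{j+1}\le r_j$. Its part is then empty, and deleting it changes no other part. After these deletions every direction occurs exactly once, which proves the first property. For $f\in F_j\setminus F_{j+1}$, the final part of $f$ is its part in round $j$ minus $\bigcup_{i>j}U_i$. The remainder is $Z=V\setminus\bigcup_jU_j$.

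Let the remainder be a group with one bag. For each $j$ with $F_j\ne F_{j+1}$, let the parts of the directions in $F_j\setminus F_{j+1}$ form a group. The group of a vertex is determined by which sets $U_j$ contain it. So an arc joining different groups crosses some $U_j$. By Lemma \ref{lem:random} and Claim \ref{claim:sum}, $E$ contains at most $M$ such arcs. Every solution arc crossing $Z$ is among them, since $Z\subseteq Q(4R)$. This proves the third property.

We divide the group of round $j$ into $h_j$ bags; note that $h_j^2\le2k$. Its directions have degree at most $L_j/h_j$ in round $j$, and total degree at most $2L_j$. Insert them one at a time, always into a bag of smallest total degree. Every bag then ends with total degree at most $3L_j/h_j\le M\log^\gamma(2h_j)/h_j$. An arc of $E$ joining two different parts of this group also joins the corresponding parts of round $j$, so it is counted in both degrees. This proves the second property.
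\end{proof}

\section{Proof of the main theorem}

We first describe solutions by conditions on single vertices. A \textit{token} is a triple $(uv,i,x)$, where $uv$ is an arc, $i\in[l]$, and $x\ge0$ is an integer with $x+e_{c(i)}(uv)\le C_i$. It records that $P_i$ reaches $u$ with excess $x$ and continues to $v$. The token \textit{leaves} $u$ with \textit{value} $(i,x)$ and \textit{enters} $v$ with value $(i,x+e_{c(i)}(uv))$. There are at most $N=n^3(C+1)$ tokens. We apply to tokens the terminology defined for arcs.

A set $S$ of tokens is \textit{correct at} a vertex $v$ in the following cases.
\begin{itemize}
\item $v=s_i$, exactly one token of $S$ is incident with $v$, and it leaves with value $(i,0)$.
\item $v=t_i$, exactly one token of $S$ is incident with $v$, and it enters with value $(i,C_i)$.
\item $v$ is not a terminal, and either no token of $S$ is incident with $v$, or exactly two are, one entering and one leaving with the same value.
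\end{itemize}
Tokens of $S$ cannot form a directed cycle on vertices at which $S$ is correct. Such a cycle would have excess zero, whereas the excess of a cycle is its length. Hence the sets that are correct at every vertex correspond exactly to the solutions.

Let $\partial_S X$ be the set of tokens of $S$ that cross $X$. A \textit{state} is a pair $(X,\sigma)$, where $X$ is a box and $\sigma$ is a set of at most $7M$ tokens crossing $X$. It is \textit{feasible} if it has a \textit{witness}, that is, a set $S$ which is correct at every vertex of $X$ and satisfies $\partial_SX=\sigma$. A solution exists if and only if $(V,\emptyset)$ is feasible. Since $k\le l\le M$, there are $N^{O(M)}$ states.

\subsection{Proof of the small case}

Let $q=5(C+l)$. A state $(X,\sigma)$ is \textit{small} if it has a witness whose tokens are incident with at most $q$ vertices of $X$.

\begin{lemma}\label{lem:small}
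One can decide in time $2^{O(q)}N^{O(1)}$ whether a state is small.
\end{lemma}

\begin{proof}
We list \textit{starts}, each a vertex with a value. They are the vertices $s_i\in X$ with value $(i,0)$ and, for each token of $\sigma$ entering a vertex of $X$, that vertex with the entering value. Similarly, the \textit{ends} are the vertices $t_i\in X$ with value $(i,C_i)$ and the vertices of $X$ left by tokens of $\sigma$, with the leaving values. The state is not feasible if two starts share a vertex, if two ends share a vertex, or if the numbers of starts and ends differ.

Otherwise, the restrictions of witnesses to $X$ correspond to the families of disjoint paths in $G[X]$ of the following kind. From each start with value $(i,x)$, a path goes to an end with some value $(i,x')$ and has excess $x'-x$ in colour $c(i)$. A path may consist of one vertex. Each end is used exactly once, since the paths are disjoint and as numerous as the ends. We must decide whether such a family exists with at most $q$ vertices.

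By \cite{AYZ}, one can construct in time $2^{O(q)}n^{O(1)}$ a family of maps $V\to[q]$ such that every set of at most $q$ vertices is mapped injectively by one of them. For each map, we build the paths one after another, one vertex at a time, never using an image twice. It suffices to remember the number of finished paths, the current vertex and value, and the set of images used. This is a reachability problem on $2^qN^{O(1)}$ configurations.
\end{proof}

\subsection{Reducing to the small case}

Let $\mathcal A$ be a set of states. A state $(X,\sigma)$ \textit{follows from} $\mathcal A$ if there are a carving $X_0,\dots,X_{2k}$ of $X$ by $2k$ half-spaces, a plan, and a set $\tau$ of tokens joining different parts and obeying the plan, such that $(X_j,\partial_{\sigma\cup\tau}X_j)\in\mathcal A$ for all $j$.

\begin{lemma}\label{lem:sound}
A state that follows from a set of feasible states is feasible.
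\end{lemma}

\begin{proof}
Let $S_j$ be a witness for $(X_j,\partial_{\sigma\cup\tau}X_j)$, from which we delete the tokens with no end in $X_j$. Let $S=\bigcup_jS_j$. If a token of $S_i$ has an end in $X_j$ with $j\ne i$, then it belongs to $\tau$ and hence to $S_j$. So $S$ and $S_j$ have the same tokens at every vertex of $X_j$. Thus $S$ is correct at every vertex of $X$, and $\partial_SX=\sigma$.
\end{proof}

\begin{lemma}\label{lem:step}
If $\gamma$ is attainable, one can decide in time $N^{O(M)}$ whether a state $(X,\sigma)$ follows from $\mathcal A$.
\end{lemma}

\begin{proof}
We try all $n^{O(k)}$ sequences of half-spaces and plans. We also try all $N^{O(M)}$ choices for the set $\tau_*$ of tokens of $\tau$ that join different groups. The state of a part then depends only on the tokens chosen inside its own group, so the groups can be treated separately.

Consider a group with $h$ bags, and let $D=M\log^\gamma(2h)/h$, so that $1\le D\le M$. For each unordered pair of bags $\alpha,\beta$, possibly equal, we guess the number $m_{\alpha\beta}$ of tokens of $\tau$ between them, subject to $\sum_\beta m_{\alpha\beta}\le D$ for every $\alpha$. Since $h^2\le2k$, there are at most $(M+1)^{2k}=n^{O(k)}$ choices.

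For each pair $\alpha,\beta$, create $m_{\alpha\beta}$ blocks of $\lceil\log N\rceil$ Boolean variables, each meant to encode a token. For each bag $\alpha$, create one constraint that reads the blocks of all pairs containing $\alpha$. It requires the following.
\begin{itemize}
\item These blocks encode distinct tokens, and each token of the pair $\alpha,\beta$ joins a part of $\alpha$ and a different part of $\beta$.
\item For each part $X_j$ of $\alpha$, the tokens crossing $X_j$ among these and $\sigma\cup\tau_*$ form with $X_j$ a state of $\mathcal A$.
\end{itemize}
The tokens inside the group can be chosen as required if and only if one of these systems is satisfiable. Constraints without variables are checked directly.

Each system is an $(L,B)$-system with $B=D\lceil\log N\rceil$ and $L=hB$. Its truth tables can be written in time $N^{O(M)}$. Finally,
\[ \frac{L}{\log^\gamma(2+L/B)}=M\lceil\log N\rceil\left(\frac{\log 2h}{\log(2+h)}\right)^{\gamma}\le 2M\lceil\log N\rceil, \]
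so its satisfiability can be decided in time $N^{O(M)}$.
\end{proof}

Let $\mathcal A^*$ be the smallest set of states that contains all small states and every state that follows from it.

\begin{lemma}\label{lem:complete}
Let $S$ be the set of tokens of a solution. If $X$ is a box with $|\partial_SX|\le6M$, then $(X,\partial_SX)\in\mathcal A^*$.
\end{lemma}

\begin{proof}
We use induction on $|X|$. The state $(\emptyset,\emptyset)$ is small, so assume $X\neq\emptyset$. Consider the multiset of the ends in $X$ of the tokens of $\partial_SX$. For each colour $a$, let $z_a$ be the lower median of $p_a$ on this multiset. If $\partial_SX$ is empty, let $z_a$ be the value of $p_a$ at any vertex of $X$. With centre $z$, every half-space $H_f(r)$ with $r>0$ contains at most $3M$ of these ends and misses at least one vertex of $X$.

For each $j\ge0$, apply Lemma \ref{lem:balanced} with centre $z$ and $R_j=2^j\lambda$, and let $Z_j$ be the remainder. Then
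\[ Z_j\subseteq Q(2R_j)\subseteq Z_{j+1}\subseteq Q(4R_j). \]
Put $Y_j=X\cap Z_j$. A token crossing $Y_j$ crosses $X$ or $Z_j$, so $|\partial_SY_j|\le7M$. We show by induction on $j$ that $(Y_j,\partial_SY_j)\in\mathcal A^*$. This suffices, because $Y_j=X$ for large $j$.

We have $Y_0\subseteq Q(2\lambda)$. Between its first and last vertex in this cube, $P_i$ has length at most $4\lambda+C_i$. Lengths are positive integers, so $Y_0$ contains at most $4\lambda l+C+l\le q$ vertices of the solution. Hence $(Y_0,\partial_SY_0)$ is small.

Suppose that the statement holds for $j$. Carve $Y_{j+1}$ by the sequence obtained for $R_j$; the remainder is $Y_j$. Let $\sigma=\partial_SY_{j+1}$, and let $\tau$ be the set of tokens of $S$ that join different parts. Since $Y_{j+1}\subseteq Q(4R_j)$, the set $\tau$ obeys the plan obtained for $R_j$. Moreover, $\partial_{\sigma\cup\tau}X'=\partial_SX'$ for every part $X'$.

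Let $X'$ be a part other than the remainder. It lies in some $H_f(r)$ with $r>0$, so $|X'|<|X|$. A token of $S$ that crosses $X'$ crosses $X$, or crosses $Z_{j+1}$, or belongs to $\tau$. The numbers of such tokens are at most $3M$, $M$ and $2M$ respectively. Thus $|\partial_SX'|\le6M$, and $(X',\partial_SX')\in\mathcal A^*$ by the induction on $|X|$. All parts therefore give states of $\mathcal A^*$, and $(Y_{j+1},\sigma)$ follows from $\mathcal A^*$.
\end{proof}

It remains to put these lemmas together.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We list all states and find the small ones with Lemma \ref{lem:small}. We then use Lemma \ref{lem:step} to add states that follow from the current set, until no new state appears. This computes $\mathcal A^*$ with $N^{O(M)}$ calls to the two lemmas. We answer yes if and only if $(V,\emptyset)\in\mathcal A^*$.

By Lemma \ref{lem:sound}, all states of $\mathcal A^*$ are feasible, so a positive answer is correct. Conversely, if there is a solution, Lemma \ref{lem:complete} with $X=V$ shows that the answer is positive.

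The running time is $2^{O(C+l)}N^{O(M)}$, where $N=n^3(C+1)$. We have $(C+1)^M\le M!\,e^{C+1}$, and $M!=n^{O(M)}$ because $M=O(n^2)$. The running time is therefore $2^{O(C)}n^{O(M)}$, with $M=O(l\log^{1-\gamma}2k)$. The last statement of the theorem follows from Theorem \ref{thm:csp}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AYZ}
N.~Alon, R.~Yuster, and U.~Zwick.
\newblock Color-coding.
\newblock {\em Journal of the ACM}, 42(4):844--856, 1995.

\bibitem{Amiri}
S.~Amiri.
\newblock Directed $k$ disjoint shortest paths is polynomial for every fixed $k$.
\newblock arXiv:2611.36595, 2026.

\bibitem{BBLY}
J.~Bang-Jensen, T.~Bellitto, W.~Lochet, and A.~Yeo.
\newblock The directed 2-linkage problem with length constraints.
\newblock arXiv:1907.00817, 2019.

\bibitem{BNRZ}
M.~Bentert, A.~Nichterlein, M.~Renken, and P.~Zschoche.
\newblock Using a geometric lens to find $k$ disjoint shortest paths.
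\newblock In {\em ICALP}, 2021. arXiv:2007.12502.

\bibitem{BK}
K.~B\'erczi and Y.~Kobayashi.
\newblock The directed disjoint shortest paths problem.
\newblock In {\em ESA}, 2017.

\bibitem{BCDF}
I.~Bez\'akov\'a, R.~Curticapean, H.~Dell, and F.~V. Fomin.
\newblock Finding detours is fixed-parameter tractable.
\newblock arXiv:1607.07737, 2016.

\bibitem{CKR}
G.~C\u{a}linescu, H.~Karloff, and Y.~Rabani.
\newblock Approximation algorithms for the 0-extension problem.
\newblock {\em SIAM Journal on Computing}, 34(2):358--372, 2005.

\bibitem{CQW}
Y.~Cao, H.~Qi, and H.~Wang.
\newblock Directed $k$-disjoint shortest paths in polynomial time.
\newblock arXiv:2611.34013, 2026.

\bibitem{Claude}
Claude (Anthropic).
\newblock A $2^{o(n)}$ time algorithm for 3-SAT.
\newblock Preprint, October 2026. \url{https://hexagonmath.org/pdf/2610.00577}.

\bibitem{ET}
T.~Eilam-Tzoreff.
\newblock The disjoint shortest paths problem.
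\newblock {\em Discrete Applied Mathematics}, 85(2):113--138, 1998.

\bibitem{FHW}
S.~Fortune, J.~Hopcroft, and J.~Wyllie.
\newblock The directed subgraph homeomorphism problem.
\newblock {\em Theoretical Computer Science}, 10(2):111--121, 1980.

\bibitem{Lochet}
W.~Lochet.
\newblock A polynomial time algorithm for the $k$-disjoint shortest paths problem.
\newblock In {\em SODA}, 2021. arXiv:1912.10486.

\bibitem{LRS}
W.~Lochet, M.~S. Ramanujan, and S.~Saurabh.
\newblock Directed disjoint shortest paths via guillotine cuts.
\newblock arXiv:2611.36548, 2026.

\bibitem{OpenAI}
OpenAI.
\newblock The Exponential Time Hypothesis is false.
\newblock Preprint, October 2026. \url{https://github.com/openai/math}.

\bibitem{Ring}
A refutation of \#ETH via ring CSPs, and its algorithmic consequences.
\newblock arXiv:2612.34699, 2026.

\bibitem{RS}
N.~Robertson and P.~D. Seymour.
\newblock Graph minors. XIII. The disjoint paths problem.
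\newblock {\em Journal of Combinatorial Theory, Series B}, 63(1):65--110, 1995.

\bibitem{Seymour}
P.~D. Seymour.
\newblock Packing directed circuits fractionally.
\newblock {\em Combinatorica}, 15(2):281--288, 1995.

\end{thebibliography}
\end{document}
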